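\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.} }{ Q.E.D.\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\overline{\kappa}}
\newcommand{\bq}{\overline{q}}
\newcommand{\bL}{\overline{L}}

\begin{document}

\begin{center}
{\large\textbf{A Short Proof of the Han--Khuri Theorem on\\ Local Isometric Embedding in $\R^{3}$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Han and Khuri, a surface has a sufficiently smooth isometric embedding in $\R^{3}$ near a point where its Gaussian curvature vanishes to finite order, if the zero set of the curvature is a pair of transverse curves. We give a short proof that loses fewer derivatives. The linearized equation is solved only approximately, and no boundary value problem is posed on a domain with a corner.
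\end{abstract}

\section{Introduction}

When can a small piece of an abstract surface be realized isometrically in $\R^{3}$? The question goes back to Schlaefli \cite{Sch}. Its answer depends on how the Gaussian curvature $K$ vanishes, because the governing equation is elliptic where $K>0$ and hyperbolic where $K<0$. Our aim is a short treatment of the case in which $K$ vanishes on two crossing curves.

Analytic metrics, and points where $K\neq0$, are covered by the classical theory \cite{HH}. C.-S. Lin dealt with $K\geq0$ in \cite{L1} and with simple zeros of $K$ in \cite{L2}. Later work treats nonpositive curvature under a condition on $\nabla K$ \cite{HHL}, a change of sign across one curve \cite{H,K1}, and zeros of second order \cite{K2}. The theorem for two transverse curves is due to Han and Khuri \cite{HK}. They carried their method further in \cite{HK2}, obtaining $C^{\infty}$ solutions for a class of Monge--Amp\`ere equations whose type alternates around the crossing, and T.-Y. Lin \cite{TYL} adapted it to tangent curves. These three papers all rest on boundary value problems in the singular domains cut out by the curves. We avoid such problems and prove the following form of the theorem.

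\begin{theorem}\label{main}
Suppose that $g$ is a $C^{m_{*}}$ Riemannian metric near $0\in\R^{2}$ whose curvature $K$ has a zero of finite order $N$ at $0$, and that $K^{-1}(0)$ is the union of two $C^{m_{*}}$ curves crossing transversely at $0$. If $m_{*}\geq30(N+5)$, then some neighborhood of $0$ has a $C^{m}$ isometric embedding into $\R^{3}$ for every $m\leq m_{*}/5$.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{HK}, where $m_{*}\geq36(N+10)$ and $m\leq m_{*}/12-N-24$. Concerning $N$ we use only that some derivative of $K$ of order at most $N+1$ is nonzero at $0$. In particular we need no bound of the form $|K|\geq c\,\mathrm{dist}(\cdot,K^{-1}(0))^{N+1}$. Such a bound is used in \cite[\S4]{HK}, but fails for $K=-xy((x-y)^{2}+x^{10})$.
\end{remark}

As in \cite{HK}, the neighborhood depends on $m_{*}$, so we do not obtain $C^{\infty}$ embeddings. Some hypothesis on $K$ is necessary. Pogorelov \cite{P} found a $C^{2,1}$ metric with no local $C^{2}$ embedding, and recent preprints construct smooth metrics with no local $C^{\infty}$ embedding \cite{O} and with no local $C^{2}$ embedding \cite{LW}.

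We start from the classical reduction to the Darboux equation \cite{HH}. If $|\nabla z|<1$, then $g-dz^{2}$ is flat exactly when
\begin{equation}\label{darboux}
\det\nabla^{2}z=K(1-|\nabla z|^{2}),
\end{equation}
the Hessian being regarded as an endomorphism. Euclidean coordinates for this flat metric, together with $z$, give the embedding. In suitable coordinates the linearization of (\ref{darboux}) is essentially
\begin{equation}\label{L}
Lv=v_{yy}+\tau^{2}(\kappa v_{x})_{x}+qv,
\end{equation}
where $\tau$ and $q$ are small and $\kappa$ is a positive multiple of $K$.

The simplification comes from asking less of the linear theory. A step of Newton's method with smoothing involves one large frequency $\theta$, and a right-hand side whose $j$th derivatives have size $\theta^{j}$. We only need an approximate solution with the same bounds, up to a fixed power of $\theta$. Cutting off at scale $1/\theta$ respects such bounds, and makes the corner at the origin harmless. So we solve one uniformly elliptic problem on a cylinder, cross the zero curves by integrating in $y$, and finish with strictly hyperbolic Cauchy problems. The one delicate point is the growth of solutions in the last stage, which Lemma \ref{roots} controls by following the roots of a Taylor polynomial. All sign patterns of $K$ are handled together. We need no weighted spaces or compatibility conditions at the corner, no formal power series solution, and no patching of nonlinear solutions.

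Several ingredients are borrowed. Removing the mixed derivative by a flow, treating multiples of the nonlinear error as quadratic terms, and solving the elliptic part first all follow \cite{HK}, where the canonical form is credited to Han. The importance of letting the $y$-axis point into a hyperbolic region is stressed in \cite{HK2}. The elliptic estimate is of the type found in \cite{KN,L1}. Regularizing a weakly hyperbolic coefficient $a$ and estimating $\int|a_{y}|/a$ is the method of Colombini, Jannelli and Spagnolo \cite{CJS}, and Nishitani \cite{N} used the complex zeros of an analytic coefficient. Iterating with approximate solutions of the linearized equation goes back to Moser \cite{M}. Only textbook facts are used without proof.

Section 2 derives (\ref{L}). Sections 3 and 4 construct the approximate inverse, and Section 5 contains the iteration and the proof of Theorem \ref{main}.

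\section{A Canonical Form for the Linearization}

Write $Q_{r}=[-r,r]^{2}$, and let $|\cdot|_{j}$ be the $C^{j}$ norm. Let $P$ be the first nonzero homogeneous term in the Taylor expansion of $K$, and $n$ its degree. Then $n\leq N+1$, and $n\geq2$ because $K$ vanishes on two transverse curves. Put
\begin{equation}\label{p}
p=\lfloor(m_{*}-2)/10\rfloor,\qquad\text{so that}\quad p\geq3n+11,\quad 2p+5\geq m_{*}/5.
\end{equation}

Take $C^{m_{*}}$ coordinates $(s,t)$ in which the two curves are the axes. If $K$ is negative on some quadrant, let $s,t>0$ be such a quadrant. After multiplying $s$ and $t$ by positive constants we may assume that $P\neq0$ at $s=t=1$, and that $\det g(0)=1$ in the coordinates $x=s-t$, $y=s+t$. Now $g\in C^{10p+1}$, $K\in C^{10p}$, $K^{-1}(0)=\{|y|=|x|\}$, the constant $\partial_{y}^{n}P$ is nonzero, and
\begin{equation}\label{sign}
\text{either }K\geq0\text{ everywhere, or }K<0\text{ on }\{y>|x|\}.
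\end{equation}

Let $g_{\varepsilon}$ have coefficients $g_{ij}(\varepsilon x,\varepsilon y)$, and set $K_{\varepsilon}=\varepsilon^{-n}K(\varepsilon x,\varepsilon y)$. As $\varepsilon\to0$ we have $g_{\varepsilon}\to g(0)$ in $C^{10p+1}(Q_{8})$ and $K_{\varepsilon}\to P$ in $C^{10p}(Q_{8})$. Since $g_{\varepsilon}$ is homothetic to $g$, it suffices to embed $g_{\varepsilon}$, and from now on all geometric operations refer to this metric. Its curvature is $\varepsilon^{n+2}K_{\varepsilon}$, so $\varepsilon z$ solves its Darboux equation when
\begin{equation}\label{Phi}
\Phi(z):=E^{-3}\det\nabla^{2}z-\varepsilon^{n}K_{\varepsilon}E^{-1}=0,\qquad E=(1-\varepsilon^{2}|\nabla z|^{2})^{1/2}.
\end{equation}
The function $z_{0}=x^{2}/2$ satisfies $\Phi(z_{0})\to0$ uniformly on $Q_{4}$ as $\varepsilon\to0$.

\begin{lemma}\label{form}
There is a constant $C_{0}$ such that for each small $\delta>0$ the following holds with some $\delta'>0$. If $z\in C^{\infty}(Q_{4})$ and $\varepsilon+|z-z_{0}|_{2p+5}\leq\delta'$, then there are a change of coordinates $\Theta:Q_{3}\to Q_{4}$ and functions $\omega,\rho,\kappa,q$ on $Q_{3}$ for which
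\begin{equation}\label{canon}
(\Phi'(z)u-\cR u)\circ\Theta=\rho\,L\big(\omega\,(u\circ\Theta)\big).
\end{equation}
Here $L$ is the operator (\ref{L}) with $\tau=\varepsilon^{n/2}$, the remainder obeys the pointwise bound $|\cR u|\leq C_{0}(|\Phi(z)|+|\partial_{x}\Phi(z)|)(|u_{x}|+|u_{xx}|)$, and $(\Theta,\omega,\rho)$ is within $\delta$ of $(\mathrm{id},1,1)$ in $C^{2p+2}$. Moreover, on $Q_{2}$:

(a) $\tau+|\kappa-P|_{2p}+|q|_{2p}\leq\delta$;

(b) $|\kappa_{x}|\leq C_{0}(|\kappa_{y}|+\sqrt{|\kappa|})$;

(c) there are $2$-Lipschitz functions $\alpha(x)\leq\beta(x)$ such that $\kappa\geq0$ where $\alpha\leq y\leq\beta$, and $\kappa\leq0$ where $y\leq\alpha$ or $y\geq\beta$.
\end{lemma}

\begin{proof}
Let $A=(\Delta z)I-\nabla^{2}z$. Then $A\nabla^{2}z=(\det\nabla^{2}z)I$, and the Ricci identity gives $\mathrm{div}A=-\varepsilon^{n+2}K_{\varepsilon}\nabla z$. Since $\nabla E^{-3}=3\varepsilon^{2}E^{-5}\nabla^{2}z\,\nabla z$, we find
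\begin{align*}
\Phi'(z)u&=E^{-3}\langle A,\nabla^{2}u\rangle+(3\varepsilon^{2}E^{-5}\det\nabla^{2}z-\varepsilon^{n+2}K_{\varepsilon}E^{-3})\langle\nabla z,\nabla u\rangle\\
&=\mathrm{div}(E^{-3}A\nabla u).
\end{align*}
With $G=\sqrt{\det g_{\varepsilon}}$ this says $G\Phi'(z)u=\partial_{i}(a^{ij}\partial_{j}u)$, where
\[
(a^{ij})=\frac{1}{GE^{3}}\begin{pmatrix}\nabla_{22}z&-\nabla_{12}z\\-\nabla_{12}z&\nabla_{11}z\end{pmatrix},\qquad
\det(a^{ij})=E^{-3}\Phi(z)+\tau^{2}E^{-4}K_{\varepsilon}.
\]
Set $\cR u=G^{-1}(E^{-3}\Phi(z)u_{x}/a^{22})_{x}$ and $Y=\partial_{y}+(a^{12}/a^{22})\partial_{x}$. Completing the square shows that $G(\Phi'(z)-\cR)$ is the divergence form operator associated with
\[
\int\Big(a^{22}(Yu)^{2}+\tau^{2}\frac{E^{-4}K_{\varepsilon}}{a^{22}}u_{x}^{2}\Big)dx\,dy.
\]
Straighten $Y$ by the map $\Theta(x,y)=(X(x,y),y)$, where $X_{y}=(a^{12}/a^{22})(X,y)$ and $X(x,0)=x$. In terms of $\tilde{u}=u\circ\Theta$ the integral is $\int\omega^{2}(\tilde{u}_{y}^{2}+\tau^{2}\kappa\tilde{u}_{x}^{2})$, with
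\[
\omega=(X_{x}\,a^{22}\circ\Theta)^{1/2},\qquad\kappa=\omega^{-4}(E^{-4}K_{\varepsilon})\circ\Theta.
\]
Putting $q=-(\omega_{yy}+\tau^{2}(\kappa\omega_{x})_{x})/\omega$, we conclude that
\[
X_{x}\,[G(\Phi'(z)-\cR)u]\circ\Theta=(\omega^{2}\tilde{u}_{y})_{y}+\tau^{2}(\omega^{2}\kappa\tilde{u}_{x})_{x}=\omega L(\omega\tilde{u}).
\]
This is (\ref{canon}) with $\rho=\omega/(X_{x}\,G\circ\Theta)$. As $\delta'\to0$ we have $(a^{12},a^{22},E,G)\to(0,1,1,1)$, and hence $\Theta\to\mathrm{id}$, in $C^{2p+3}$. This proves (a) and the bounds on $\Theta,\omega,\rho,\cR$.

For (b) we use Glaeser's argument \cite{G}. At a point of $Q_{4}$ with $|t|\leq|s|$ we have $|K_{\varepsilon}|\leq Cs^{2}$, and $K_{\varepsilon}$ does not change sign when $s$ is varied by at most $|s|$. Taylor's formula gives $|\partial_{s}K_{\varepsilon}|\leq|K_{\varepsilon}|/h+Ch$ for $0<h\leq|s|$. Letting $h\to\sqrt{|K_{\varepsilon}|/C}$ bounds $|\partial_{s}K_{\varepsilon}|$ by a multiple of $\sqrt{|K_{\varepsilon}|}$. Where $|s|\leq|t|$ the same holds for $\partial_{t}K_{\varepsilon}$. As $Y$ is uniformly transverse to both $\partial_{s}$ and $\partial_{t}$,
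\[
|\nabla K_{\varepsilon}|\leq C(|YK_{\varepsilon}|+\sqrt{|K_{\varepsilon}|}).
\]
Composing with $\Theta$ turns $Y$ into $\partial_{y}$, and a factor that is $C^{1}$ close to $1$ only changes the constant. Thus (b) holds.

Finally, $\Theta$ fixes $0$ and is $C^{1}$ close to the identity. So over $|x|\leq2$ the zero set of $\kappa$ consists of two graphs with slopes near $\pm1$, which meet only at $0$. Let $\gamma_{1}\leq\gamma_{2}$ be their minimum and maximum. If $K\geq0$, take $\alpha=-4$ and $\beta=4$. Otherwise $\kappa<0$ above $\gamma_{2}$, by (\ref{sign}). Take $\alpha=-4$ if $\kappa>0$ below $\gamma_{1}$, and $\alpha=\gamma_{1}$ if not. On each side of $x=0$, take $\beta=\gamma_{2}$ if $\kappa>0$ between the graphs, and $\beta=\gamma_{1}$ if not. This gives (c).
\end{proof}

\section{Linear Theory: The Elliptic Region}

This section and the next prove the following theorem. In both, $C$ denotes constants depending only on $P$, $p$ and $C_{0}$, and never on $\delta$, $\tau$ or $\theta$.

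\begin{theorem}\label{linear}
Let $L$ satisfy (a), (b), (c). If $\delta$ is small and $\theta$ is large, depending only on $P,p,C_{0}$, then for each smooth $f$ supported in $Q_{1}$ with $|f|_{j}\leq\theta^{j}$ for $j\leq20p$, there is $v\in C^{\infty}(Q_{1})$ such that
\[
|v|_{j}\leq C\theta^{j+p-7}\quad(j\leq10p+2),\qquad|Lv-f|_{0}\leq C\theta^{-p-1}.
\]
\end{theorem}

We first remove the lateral boundary. Let $\mathbb{T}=\R/8\mathbb{Z}$, and fix a smooth $\sigma:\mathbb{T}\to[-2,2]$ with $|\sigma'|\leq1$ and $\sigma(x)=x$ on $[-1,1]$. Replace $x$ by $\sigma(x)$ in $\kappa,q,P,\alpha,\beta$. This leaves $L$ unchanged on $Q_{1}$ and preserves (b), (c), and (a) with $C\delta$ in place of $\delta$. We shall work on the cylinder $\Sigma=\mathbb{T}\times[-1,1]$.

Let $S$ be convolution with $\theta^{2}\varphi(\theta\,\cdot)$, where $\varphi$ is smooth and supported in the unit disc, has integral $1$, and has vanishing moments of orders $1,\dots,21p$. The usual estimates are
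\begin{equation}\label{S}
|Sw|_{j}\leq C\theta^{j-i}|w|_{i},\qquad|w-Sw|_{i}\leq C\theta^{i-j}|w|_{j},\qquad0\leq i\leq j\leq21p,
\end{equation}
with the norms on the right taken over a $1/\theta$-neighborhood of the set used on the left. Let $\bL$ be the operator (\ref{L}) with coefficients $\bk=S\kappa$ and $\bq=Sq$.

We write $w=\cO_{J}(B)$ if all derivatives of $w$ of order $j\leq J$ are bounded by $C\theta^{j}B$, and $w\approx w'$ if $|w-w'|\leq C\theta^{-p-1}$. We also abbreviate $w_{j}=\theta^{-j}\partial_{x}^{j}w$, so that Leibniz' rule reads
\begin{equation}\label{leibniz}
\big((bv_{x})_{x}\big)_{j}=(b\,\partial_{x}v_{j})_{x}+jb_{x}\partial_{x}v_{j}+\sum_{i=2}^{j+1}\binom{j+1}{i}\theta^{2-i}(\partial_{x}^{i}b)\,v_{j+2-i}.
\end{equation}
By the \emph{cutoff} of a set we mean its indicator function convolved with a nonnegative mollifier of radius $1/(3\theta)$. A cutoff is $\cO_{21p}(1)$, and over that radius $y-\alpha(x)$ and $y-\beta(x)$ vary by less than $1/\theta$. Since $\kappa$ vanishes on the graphs of $\alpha$ and $\beta$,
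\begin{equation}\label{layer}
\bk=\cO_{21p}(\theta^{-1})\quad\text{on}\quad Z=\Sigma\cap\{|y-\alpha|\leq3/\theta\text{ or }|y-\beta|\leq3/\theta\}.
\end{equation}

The first lemma shows that only $x$-derivatives have to be estimated.

\begin{lemma}\label{y}
Suppose that $v_{yy}+(bv_{x})_{x}+\bq v=\cO_{J-2}(B)$ on $\Sigma$, where $b=\cO_{J}(1)$ and $2\leq J\leq20p$. If $|v_{j}|\leq CB$ for $j\leq J$, then $v=\cO_{J-1}(B)$.
\end{lemma}

\begin{proof}
For $j\leq J-2$ the equation gives $|\partial_{y}^{2}v_{j}|\leq C\theta^{2}B$. Interpolation on vertical segments of length $1/\theta$ then gives $|\partial_{y}v_{j}|\leq C\theta B$. For the other derivatives, differentiate the equation and use induction on the order in $y$.
\end{proof}

Next we move the right-hand side out of the elliptic region, apart from a thin layer along its boundary.

\begin{lemma}\label{elliptic}
For $f$ as in Theorem \ref{linear}, there are smooth functions $v=\cO_{20p-2}(\theta)$ and $f^{\pm}=\cO_{20p-4}(\theta^{3})$ on $\Sigma$ with $\bL v\approx f-f^{+}-f^{-}$, where $f^{+}$ is supported in $\{y\geq\beta-2/\theta\}$ and $f^{-}$ in $\{y\leq\alpha+2/\theta\}$.
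\end{lemma}

\begin{proof}
Let $\chi^{+},\chi^{0},\chi^{-}$ be the cutoffs of $\{y\geq\beta-1/\theta\}$, of $\{\alpha+1/\theta<y<\beta-1/\theta\}$, and of the remaining set. Their sum is $1$, and $\kappa\geq0$ on the support of $\chi^{0}$. As $|\bk-\kappa|\leq C\theta^{-2p}$, the function $b=\chi^{0}\bk+\theta^{1-2p}$ is positive. Since $\bq$ is small, the uniformly elliptic problem
\[
v_{yy}+\tau^{2}(bv_{x})_{x}+\bq v=f\quad\text{on }\Sigma,\qquad v(x,\pm1)=0,
\]
is coercive and has a smooth solution.

Let $2\leq i\leq20p+1$. Off $Z$ the function $\chi^{0}$ is locally constant, so $|\partial_{x}^{i}b|\leq C\theta^{i-2}$. On $Z$ we have $|\partial_{x}^{i}b|\leq C\theta^{i-1}$ by (\ref{layer}). The vertical sections of $Z$ have length at most $12/\theta$, and so
\begin{equation}\label{int}
\sup_{x}\int_{-1}^{1}\theta^{2-i}|\partial_{x}^{i}b|\,dy\leq C.
\end{equation}
Put $e_{j}=\|\partial_{y}v_{j}\|_{L^{2}(\Sigma)}$. The boundary condition gives $\int\sup_{y}v_{j}^{2}\,dx\leq2e_{j}^{2}$. Apply $\theta^{-j}\partial_{x}^{j}$ to the equation, multiply by $-v_{j}$, and integrate. The first term on the right of (\ref{leibniz}) contributes $\tau^{2}\int b(\partial_{x}v_{j})^{2}\geq0$. For the second we use $\int b_{x}v_{j}\partial_{x}v_{j}=-\frac{1}{2}\int b_{xx}v_{j}^{2}$, so that (\ref{int}) controls it along with the rest. Thus
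\[
e_{j}^{2}\leq Ce_{j}+C\delta\,e_{j}\sum_{i\leq j}e_{i},\qquad j\leq20p.
\]
For small $\delta$ it follows that $e_{j}\leq C$. Sobolev's inequality in $x$ now yields $|v_{j}|\leq C(e_{j}+\theta e_{j+1})\leq C\theta$ for $j<20p$, and $v=\cO_{20p-2}(\theta)$ by Lemma \ref{y}. With $f^{\pm}=-\tau^{2}(\chi^{\pm}\bk v_{x})_{x}$ we have $\bL v=f-f^{+}-f^{-}-\tau^{2}\theta^{1-2p}v_{xx}$, and the last term is $\approx0$.
\end{proof}

In the layer the term $v_{yy}$ dominates, so we can cross it by integration.

\begin{lemma}\label{cross}
There are smooth functions $v=\cO_{15p}(\theta)$ and $f'=\cO_{15p}(\theta^{3})$ on $\Sigma$ with $\bL v\approx f^{+}-f'$, where $f'$ is supported in $\{y\geq\beta\}$.
\end{lemma}

\begin{proof}
Let $D=\bL-\partial_{y}^{2}$ and $Tw(x,y)=\int_{-1}^{y}(y-t)w(x,t)\,dt$. Both operators preserve the smooth functions supported in $\{y\geq\beta-2/\theta\}$. If such a function $w$ is $\cO_{J}(B)$ on the set $\{y\leq\beta+3/\theta\}$, then on that set $Tw=\cO_{J}(\theta^{-2}B)$, and $Dw=\cO_{J-2}(\theta B)$ by (\ref{layer}). Each application of $DT$ therefore gains a factor $\theta^{-1}$, and on the same set
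\[
w:=\sum_{i=0}^{2p-1}T(-DT)^{i}f^{+}=\cO_{16p-2}(\theta),\qquad\bL w=f^{+}-(DT)^{2p}f^{+}\approx f^{+}.
\]
Let $\psi$ be the cutoff of $\{y<\beta+2/\theta\}$, and take $v=\psi w$ and $f'=(1-\psi)f^{+}-[\bL,\psi]w$.
\end{proof}

\section{Linear Theory: The Hyperbolic Regions}

It remains to treat a right-hand side supported in $H=\Sigma\cap\{y\geq\beta\}$. Set
\[
a=2\theta^{-3}-\bk,\qquad L_{0}v=v_{yy}-\tau^{2}(av_{x})_{x}+\bq v=\bL v-2\tau^{2}\theta^{-3}v_{xx}.
\]
Since $|\bk-\kappa|_{1}\leq\theta^{-3}$, we have $a\geq\theta^{-3}$ on $H$. On all of $\Sigma$, (a) and (b) give $|a|_{2p}\leq C$ and
\begin{equation}\label{a}
|\partial_{y}^{n}a|\geq1/C,\qquad|\partial_{y}^{n+1}a|\leq C\delta,\qquad|a_{x}|\leq C\big(|a_{y}|+\sqrt{|a|+\theta^{-3}}\big).
\end{equation}
On $H$ the operator $L_{0}$ is strictly hyperbolic, with speed $c=\tau\sqrt{a}$. Call a Lipschitz curve $t\mapsto(x(t),t)$ in $H$, defined on a compact interval, \emph{causal} if $|x'|\leq c$. The growth of solutions is governed by the following integral.

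\begin{lemma}\label{roots}
If $\delta$ is small, then along every causal curve
\[
\int\frac{|a_{y}|}{a}\,dt\leq(6n+1)\log\theta+C.
\]
\end{lemma}

\begin{proof}
Let $A_{t}$ be the Taylor polynomial of degree $n$ of $y\mapsto a(x(t),y)$ at $y=t$. Its coefficients are continuous in $t$ and the leading one never vanishes. Hence its complex roots can be listed as continuous functions $\zeta_{1}(t),\dots,\zeta_{n}(t)$ \cite[Ch.~II, \S5.2]{Ka}. Along the curve,
\begin{equation}\label{logder}
\frac{a_{y}}{a}=\frac{A_{t}'(t)}{A_{t}(t)}=\sum_{i=1}^{n}\frac{1}{t-\zeta_{i}(t)}.
\end{equation}
We claim that a root near the curve moves slowly. More precisely, with $\eta=C\delta^{1/n}$,
\begin{equation}\label{slow}
|\zeta_{i}(s)-s|\leq|t-s|\quad\Longrightarrow\quad|\zeta_{i}(t)-\zeta_{i}(s)|\leq\eta|t-s|.
\end{equation}

Let $I$ be the interval between $s$ and $t$, let $\lambda>0$ be its length, and let $h=\max_{I}|A_{s}|$. Then $\theta^{-3}\leq h\leq C$. All norms on polynomials of degree at most $n$ are equivalent, so rescaling $I$ gives $\lambda^{n}\leq Ch$ and $\max_{I}|A_{s}'|\leq Ch/\lambda$. By Taylor's formula and (\ref{a}),
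\begin{equation}\label{taylor}
|a(x(r),y)-A_{r}(y)|\leq C\delta h,\qquad|a_{y}(x(s),y)|\leq Ch/\lambda\qquad(r,y\in I).
\end{equation}
Hence $|a_{x}|\leq C(h/\lambda+\sqrt{h})\leq C\sqrt{h}/\lambda$ on $\{x(s)\}\times I$. As $a_{xx}$ is bounded, it follows that
\[
|a(x,y)-A_{s}(y)|\leq C\delta h\qquad\text{when }|x-x(s)|\leq2\delta\lambda\sqrt{h},\ y\in I.
\]
In this box $a\leq2h$, so the curve has speed at most $\delta\sqrt{2h}$ and cannot leave the box during $I$. Combined with (\ref{taylor}), this shows that $|A_{r}-A_{s}|\leq C\delta h$ on $I$ for every $r\in I$. By equivalence of norms, the same bound holds on the complex disc $\mathcal{D}=\{|\zeta-s|\leq2\lambda\}$.

Suppose that $\zeta\in\mathcal{D}$ is a root of $A_{r}$ at distance $d>0$ from the roots of $A_{s}$. For $y\in I$ and each $l$ we have $|y-\zeta_{l}(s)|\leq(1+3\lambda/d)|\zeta-\zeta_{l}(s)|$. Multiplying these inequalities gives
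\[
h\leq(1+3\lambda/d)^{n}|A_{s}(\zeta)|\leq(1+3\lambda/d)^{n}C\delta h,
\]
so $d\leq C\delta^{1/n}\lambda$. Thus, as long as it remains in $\mathcal{D}$, the path $\zeta_{i}(r)$ stays in one component of a union of $n$ discs of radius $C\delta^{1/n}\lambda$. Such a component has diameter at most $\eta\lambda<\lambda$. A path that starts within $\lambda$ of $s$ therefore never reaches $\partial\mathcal{D}$, and (\ref{slow}) is proved.

Now fix $i$, and choose $s$ to minimize $|s-\zeta_{i}(s)|$. The minimum $d_{0}$ is at least $\theta^{-3}/C$, since $A_{s}(s)\geq\theta^{-3}$ and $A_{s}$ has bounded coefficients. By (\ref{slow}),
\[
|t-\zeta_{i}(t)|\geq\max\{d_{0},\,(1-\eta)|t-s|-d_{0}\}\quad\text{for all }t.
\]
Therefore $\int|t-\zeta_{i}(t)|^{-1}dt\leq\frac{6}{1-\eta}\log\theta+C$. Summing over $i$ and using (\ref{logder}) completes the proof.
\end{proof}

The next estimate has the same weight on both sides. It can therefore be iterated while paying for the size of the weight only once.

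\begin{lemma}\label{weight}
There is a function $W$ on $H$, with $1\leq W\leq C\theta^{3n+1}$, that has the following property. If $J\leq15p$, and $f\in C^{\infty}(\Sigma)$ is supported in $H$ with $|f_{j}|\leq W$ for $j\leq J$, then $L_{0}v=f$ has a smooth solution supported in $H$ with $|v_{j}|\leq W$ for $j\leq J$.
\end{lemma}

\begin{proof}
Modify $a$ away from $H$ so that $0<a\leq C$ on $\Sigma$, and solve the resulting strictly hyperbolic equation with zero Cauchy data on $y=-1$. The speed is at most $C\delta<1/2$ and $\beta$ is $2$-Lipschitz, so $v$ vanishes below the graph of $\beta$. In particular it solves the unmodified equation.

On $H$ let $R_{j}^{\pm}=\partial_{y}v_{j}\pm c\,\partial_{x}v_{j}$, and let $U$ be the maximum of $|R_{j}^{+}|$, $|R_{j}^{-}|$, $|v_{j}|$ over $j\leq J$. Then $|\partial_{y}v_{j}|\leq U$ and $|c\,\partial_{x}v_{j}|\leq U$. Formula (\ref{leibniz}) with $b=c^{2}$ gives
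\[
(\partial_{y}\mp c\,\partial_{x})R_{j}^{\pm}=f_{j}+\Big(\pm\frac{a_{y}}{2a}+(2j+1)c_{x}\Big)c\,\partial_{x}v_{j}+O(U),
\]
and $|c_{x}|\leq C\delta(|a_{y}|/a+1)$ by (\ref{a}). So for a suitable constant $C_{1}$,
\begin{equation}\label{transport}
|(\partial_{y}\mp c\,\partial_{x})R_{j}^{\pm}|,\ |\partial_{y}v_{j}|\ \leq W+(\mu-1)U,\qquad\mu:=\Big(\frac{1}{2}+C_{1}\delta\Big)\frac{|a_{y}|}{a}+C_{1}.
\end{equation}
Define $W(\xi)$ to be the supremum of $\exp\int\mu\,dt$ over all causal curves that end at $\xi$. For small $\delta$, Lemma \ref{roots} gives $1\leq W\leq C\theta^{3n+1}$.

Suppose that $\Lambda=\sup_{H}U/W$ exceeds $1$. Given $\xi=(x,y)\in H$, choose a quantity $R_{j}^{\pm}$ or $v_{j}$ that realizes $U(\xi)$. Follow the corresponding vector field in (\ref{transport}) backwards from $\xi$ until it meets the graph of $\beta$ or the bottom of $\Sigma$, where $U=0$. This traces a causal curve $\gamma(t)$, $t_{0}\leq t\leq y$. Causal curves can be concatenated, so $W(\gamma(t))\leq W(\xi)\exp(-\int_{t}^{y}\mu)$. The bound in (\ref{transport}) is at most $\Lambda\mu W$, and hence
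\[
U(\xi)\leq\Lambda W(\xi)\int_{t_{0}}^{y}\mu\,e^{-\int_{t}^{y}\mu}\,dt=\Lambda W(\xi)\Big(1-e^{-\int_{t_{0}}^{y}\mu}\Big)\leq\Lambda(W(\xi)-1).
\]
This gives $\Lambda\leq\Lambda(1-1/\sup W)$, which is absurd. Thus $U\leq W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $f'$ be given by Lemma \ref{cross}. Use Lemma \ref{weight} to solve in turn
\[
L_{0}v^{(0)}=f',\qquad L_{0}v^{(i+1)}=-2\tau^{2}\theta^{-3}v^{(i)}_{xx}\quad(0\leq i<2p).
\]
Each step costs two derivatives and gains a factor $\theta^{-1}$. In view of (\ref{p}),
\[
|v^{(i)}_{j}|\leq C\theta^{3-i}W\leq C\theta^{p-7-i},\qquad j\leq15p-2i.
\]
Lemma \ref{y} and induction on $i$ give $v^{(i)}=\cO_{15p-2i-1}(\theta^{p-7-i})$. The sum of the $v^{(i)}$ is therefore $\cO_{10p+2}(\theta^{p-7})$, and
\[
\bL\sum_{i=0}^{2p}v^{(i)}=f'+2\tau^{2}\theta^{-3}v^{(2p)}_{xx}\approx f'.
\]
Together with Lemma \ref{cross} this disposes of $f^{+}$, and the reflection $y\mapsto-y$ does the same for $f^{-}$. Adding the function from Lemma \ref{elliptic}, we obtain $v=\cO_{10p+2}(\theta^{p-7})$ with $\bL v\approx f$. Finally, (\ref{S}) gives $|(L-\bL)v|\leq C\theta^{-2p}(|v|_{2}+\theta|v|_{1})\leq C\theta^{-p-5}$.
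\end{proof}

\section{The Iteration}

Fix a small $\delta$ for which Theorem \ref{linear} holds, and take $\delta'$ from Lemma \ref{form}. Let $\theta_{k+1}=\theta_{k}^{4/3}$, where $\theta_{0}$ is so large that $\sum\theta_{k}^{-1}\leq\min(1/4,\delta'/2)$. Let $\Omega_{k}=Q_{r_{k}}$ with $r_{k}=\frac{1}{2}-\sum_{i<k}\theta_{i}^{-1}$. Constants may now depend on $g$, but not on $k$, $\theta_{0}$ or $\varepsilon$.

We use the standard inequality $|\Psi(w)|_{j}\leq C(1+|w|_{j})$, valid for smooth $\Psi$ when $w$ takes values in a fixed compact subset of its domain \cite[Appendix A]{Ho}. For $z$ and $\varepsilon$ as in Lemma \ref{form}, it gives
\begin{equation}\label{tame}
|\Phi(z)|_{10p}\leq C(1+|z|_{10p+2}).
\end{equation}

\begin{proposition}\label{iterate}
If $\theta_{0}$ is large and then $\varepsilon$ is small, there is a sequence $z_{k}\in C^{\infty}(Q_{4})$, beginning with $z_{0}=x^{2}/2$, such that
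\begin{align*}
\mathrm{I}_{k}:&\quad|z_{k}-z_{k-1}|_{2p+5}\leq\theta_{k-1}^{-1}\quad\text{if }k\geq1,\\
\mathrm{II}_{k}:&\quad|z_{k}|_{10p+2}\leq\theta_{k}^{6p-1},\\
\mathrm{III}_{k}:&\quad|\Phi(z_{k})|\leq\theta_{k}^{-3p}\quad\text{on }\Omega_{k}.
\end{align*}
\end{proposition}

\begin{proof}
II$_{0}$ holds for large $\theta_{0}$, and III$_{0}$ holds once $\varepsilon\leq\delta'/2$ is small enough. Assume the statements up to index $k$, and write $z=z_{k}$, $\theta=\theta_{k}$. Lemma \ref{form} applies to $z$, and $S$ will denote smoothing at frequency $\theta$.

Put $F=-S(\mathbf{1}_{\Omega_{k}}\Phi(z))$. Then $|F|_{j}\leq C\theta^{j-3p}$ for $j\leq20p$, and $F=-S\Phi(z)$ on $\Omega_{k+1}$. By (\ref{S}), (\ref{tame}) and II$_{k}$,
\begin{equation}\label{F}
|F+\Phi(z)|_{0}\leq C\theta^{-4p-1},\qquad|\Phi(z)|_{1}\leq C\theta^{1-3p}\qquad\text{on }\Omega_{k+1}.
\end{equation}

We pass to the coordinates of Lemma \ref{form} and back with smoothed maps, so that no regularity is lost. Let $f=S(\rho^{-1})\,(F\circ S\Theta)$ on $Q_{2}$; this function is supported in $Q_{1}$. Since $|S\Theta|_{j}\leq C\theta^{j-1}$ for $1\leq j\leq20p$, the chain rule and (\ref{S}) give
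\[
|f|_{j}\leq C\theta^{j-3p}\quad(j\leq20p),\qquad|\rho f-F\circ\Theta|_{0}\leq C\theta^{-2p}|F|_{1}\leq C\theta^{1-5p}.
\]
Theorem \ref{linear}, applied to a multiple of $f$, provides $v\in C^{\infty}(Q_{1})$ with
\begin{equation}\label{v}
|v|_{j}\leq C\theta^{j-2p-7}\quad(j\leq10p+2),\qquad|\rho Lv-F\circ\Theta|_{0}\leq C\theta^{-4p-1}.
\end{equation}
Fix a smooth $\chi$ supported in $Q_{3/4}$ and equal to $1$ on $Q_{1/2}$, and set
\[
u^{*}=(v\,\omega^{-1})\circ\Theta^{-1},\qquad u=\chi\cdot\big(v\,S(\omega^{-1})\big)\circ S(\Theta^{-1}),\qquad z_{k+1}=z+u.
\]
In the same way as for $f$ we have $|u|_{j}\leq C\theta^{j-2p-7}$ for $j\leq10p+2$, and $|u-u^{*}|_{2}\leq C\theta^{-2p}|v|_{3}\leq C\theta^{-4p-4}$ on $Q_{1/2}$. In particular $|u|_{2p+5}\leq C\theta^{-2}$ and $|u|_{10p+2}\leq C\theta^{8p-5}$. As $\theta_{k+1}^{6p-1}=\theta^{8p-4/3}$, both I$_{k+1}$ and II$_{k+1}$ follow when $\theta_{0}$ is large.

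By (\ref{canon}), on $\Omega_{k+1}$ we can write
\begin{align*}
\Phi(z+u)={}&[\Phi(z+u)-\Phi(z)-\Phi'(z)u]+\Phi'(z)(u-u^{*})+\cR u^{*}\\
&+[(\rho Lv)\circ\Theta^{-1}-F]+[F+\Phi(z)].
\end{align*}
The first term is bounded by $C|u|_{2}^{2}\leq C\theta^{-4p-10}$, and the second by $C\theta^{-4p-4}$. By (\ref{F}) and (\ref{v}), the third is bounded by $C\theta^{1-3p}\theta^{-2p-5}$ and the last two by $C\theta^{-4p-1}$. For large $\theta_{0}$ the total is at most $\theta^{-4p}=\theta_{k+1}^{-3p}$, which is III$_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{iterate}, the $z_{k}$ converge in $C^{2p+5}$ to a function $z$ with $\Phi(z)=0$ on $Q_{1/4}$. Thus $g_{\varepsilon}-\varepsilon^{2}dz^{2}$ is a flat metric of class $C^{2p+4}$. The connection form of a $C^{2p+4}$ orthonormal coframe is closed, so it is the differential of a $C^{2p+4}$ function. Rotating the coframe through this angle makes both of its members closed. They are then the differentials of functions $\xi^{1},\xi^{2}\in C^{2p+5}$, and
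\[
g_{\varepsilon}=(d\xi^{1})^{2}+(d\xi^{2})^{2}+\varepsilon^{2}dz^{2}.
\]
So $(\xi^{1},\xi^{2},\varepsilon z)$ is an isometric immersion, and hence an embedding near $0$. Undoing the scaling and the initial change of coordinates gives a local isometric embedding of $g$ of class $C^{2p+5}$, and $2p+5\geq m_{*}/5$ by (\ref{p}).
\end{proof}

\end{document}
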